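# The energy gap of integrable Bose–Einstein condensates from the ground-state Bethe roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changes in the ground-state Bethe roots of solvable condensate models are known to accompany quantum phase transitions. We prove that these roots determine the energy gap at every finite size, within absolute constant factors. Let $v_1$ and $v_M$ be the extreme roots, and let $w$ be the next equilibrium position of $v_1$ when the other roots are frozen. The gap is comparable to $\sqrt{(v_1-w)(v_M-w)}$, and the ratio tends to one when many roots lie near the edge. The result holds for bosonic pairing and atom–molecule Hamiltonians with any number of levels and at all couplings, critical ones included. It gives a necessary and sufficient condition for the gap to close, which we work out for the two-site Bose–Hubbard model and the hetero-atomic molecular condensate.

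## 1. Introduction

Integrable models of Bose–Einstein condensates allow a quantum phase transition (QPT) to be studied through the Bethe ansatz equations (BAE). Rubeni, Foerster, Mattei and Roditi [1] solved these equations numerically for two such models. They saw the ground-state roots rearrange near the coupling at which the gap, entanglement and fidelity signal a transition, and proposed the roots as a detector. Links and Marquette [2] computed the root densities and ground-state energies of both models in a continuum approximation. Links and Shen [3] extended that analysis to an interacting atom–molecule model. These works give no inequality between the roots and the gap.

Both models belong to the family of bosonic Richardson–Gaudin systems [4–6]. In the continuum limit, the excitation energies of pairing models take the Bogoliubov form $\sqrt{(a-w)(b-w)}$, where $a,b$ are the endpoints of the root density [7–9]. Finite-size corrections have been obtained as formal expansions about this limit [7, 10], without error bounds uniform through a transition. Rigorous bounds on gaps have recently been derived from Lee–Yang zeros [11, 12], but these are lower bounds and require an applied field.

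Our aim is to show that the Bogoliubov form, evaluated on the actual ground-state roots, bounds every elementary excitation energy from above and below. The constants do not depend on the particle number, the number of levels, their positions or the coupling. To our knowledge no such finite-size relation was known.

In the next section we state and prove this result for the multilevel models. Sections 3 and 4 apply it to the two models of [1], and Section 5 is a summary.

## 2. Multilevel Bose–Einstein condensates

Consider $L$ levels of boson pairs, represented on polynomials by

$$K_a^+=x_a,\qquad K_a^-=x_a\partial_a^2+\nu_a\partial_a,\qquad n_a=x_a\partial_a .$$

For example, $K^+=b^{\dagger2}/2$ has $\nu=1/2$ or $3/2$, and $K^+=a^\dagger b^\dagger$ has $\nu=|N_a-N_b|+1$. We assume $\nu_a\ge1/2$, as is always the case for bosons. Let $p_1,\dots,p_L$ be distinct real numbers and $K^\pm=\sum_aK_a^\pm$. The Hamiltonians are

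$$H=-\sum_ap_an_a-\gamma\,c^\dagger c-(K^+c+c^\dagger K^-)\qquad(\theta=1,\ L\ge1),\tag{2.1}$$

$$H=-\sum_ap_an_a+\gamma^{-1}K^+K^-\qquad(\theta=0,\ L\ge2,\ \gamma\ne0).\tag{2.2}$$

The first converts atoms into molecules $c$. The second describes attractive or repulsive pairing. We fix the weights $\nu_a$ and the conserved number $M=\sum_an_a+\theta c^\dagger c\ge1$. This sector has dimension $\binom{M+d}{d}$, where $d=L+\theta-1$.

### 2.1 Bethe ansatz solution

Put

$$\ell_v=\theta c^\dagger+\sum_a\frac{K_a^+}{v-p_a},\qquad U(z)=\theta z-\gamma+\sum_a\frac{\nu_a}{p_a-z},\qquad \Pi(z)=\prod_a(z-p_a).$$

The vector $\prod_{j=1}^M\ell_{v_j}|0\rangle$ is an eigenstate [4, 6] with energy $E=-\sum_jv_j$ whenever

$$U(v_j)=\sum_{k\ne j}\frac2{v_j-v_k},\qquad j=1,\dots,M.\tag{2.3}$$

The function $U$ increases between its poles. It has a zero in exactly $d+1$ components of $\mathbb R\setminus\{p_a\}$, which we call $I_0,I_1,\dots,I_d$ from right to left. A common shift of the levels, and of $\gamma$ in (2.1), changes $H$ by a constant. We use it to put the left endpoint of $I_0$ at the origin, and write $\nu_*$ for the weight of that level.

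For a solution of (2.3) define

$$Q(z)=\prod_j(z-v_j),\qquad Y=U-2\frac{Q'}Q,\qquad C_Q=\frac{Q''-UQ'}{Q}.$$

By (2.3), $C_Q$ has at most simple poles at the levels and no other poles. If $P$ is the polynomial of a different solution and $f=P/Q$, then

$$C_P-C_Q=\frac{f''-Yf'}{f}.\tag{2.4}$$

The behaviour at infinity shows that $\Pi\,(C_P-C_Q)$ is a nonzero polynomial of degree less than $d$.

The next two lemmas belong to Heine–Stieltjes theory; compare [4, 13, 14]. We include proofs because the order of the levels is essential here.

**Lemma 1.** *Each distribution of $M$ roots among $I_0,\dots,I_d$ gives exactly one solution of (2.3). The resulting vectors form a basis.*

*Proof.* Equations (2.3) make $\sum_jV(v_j)-2\sum_{j<k}\ln|v_j-v_k|$ stationary, where $V'=U$. On the ordered configurations with a given distribution, this function is strictly convex and tends to $+\infty$ at the boundary. We obtain $\binom{M+d}d$ solutions.

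For independence, use separated variables $y_1,\dots,y_d$: choose the $x_a$ by partial fractions so that $\ell_v=\prod_l(v-y_l)/\Pi(v)$. Each Bethe vector becomes a nonzero multiple of $F_Q=\prod_lQ(y_l)$. Suppose $\sum_Qc_QF_Q=0$ is a shortest relation, with $c_P\neq0$. Applying $\partial^2-U\partial-C_P$ in the variable $y_l$ shows that

$$\Pi(z)\sum_Qc_Q(C_Q-C_P)(z)F_Q$$

vanishes at $z=y_l$. It has degree less than $d$ in $z$, so it vanishes identically. A generic $z$ then gives a shorter relation, a contradiction. ∎

**Lemma 2.** *The ground state has all its roots $v_1<\dots<v_M$ in $I_0$. Let the $i$-th elementary excitation be the solution with one root $u\in I_i$ and the others $u_2<\dots<u_M$ in $I_0$. Then*

$$u<0<v_1<u_2<v_2<\dots<u_M<v_M,\tag{2.5}$$

*and $i=1$ gives the first excited state.*

*Proof.* Take two different ordered solutions $s,t$, such that each $s_j$ lies in the same interval as $t_j$ or to its left. We claim that $s_j<t_j$ for all $j$.

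Otherwise choose $j$ maximizing $s_j-t_j\ge0$. Then $s_j,t_j$ lie in one interval, so $U(s_j)\ge U(t_j)$. For $k\neq j$ we have $s_j-s_k\ge t_j-t_k$, and both sides have the same sign. So (2.3) gives $U(s_j)\le U(t_j)$. Equality throughout forces $s=t$, which proves the claim. Since $E$ is minus the sum of the roots, this identifies the two lowest states. It also gives $u_j<v_j$.

Next suppose that $v_{j-1}-u_j$ has a nonnegative maximum over $j\ge2$, and compare the equations for $v_{j-1}$ and $u_j$ at that index. As before,

$$\frac2{v_{j-1}-v_{k-1}}\le\frac2{u_j-u_k}\qquad(k\ge2,\ k\ne j).$$

The remaining terms satisfy $2/(v_{j-1}-v_M)<0<2/(u_j-u)$. Hence $U(v_{j-1})<U(u_j)$, contradicting $v_{j-1}\ge u_j$. ∎

### 2.2 Energy gap

From now on $Q$ and $Y$ refer to the ground state. Let $\Delta_i$ be the energy of the $i$-th elementary excitation above it, so that $\Delta_1$ is the gap of the sector.

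Freeze $v_2,\dots,v_M$. The Bethe equation of the remaining root,

$$U(w)=\sum_{k=2}^M\frac2{w-v_k},\tag{2.6}$$

has the solution $v_1$, and also one solution $w_i$ in each $I_i$ with $i\ge1$. For $z\le0$ put

$$n(z)=\nu_*+2\sum_{j=2}^M\Big(\frac{v_1-z}{v_j-z}\Big)^2 .$$

This is a smooth count of the roots near the lower edge. It is at least $1/2$, and it does not decrease as $z$ moves to the left.

**Theorem.** *For the Hamiltonians (2.1) and (2.2), all $M\ge1$ and all $i=1,\dots,d$,*

$$e^{-8\varepsilon}\le\frac{\Delta_i}{\sqrt{(v_1-w_i)(v_M-w_i)}}\le e^{8\varepsilon},\qquad \varepsilon=\sqrt{\frac2{n(w_1)}}\le2.\tag{2.7}$$

The proof has three steps. We first estimate a product built from the ground-state roots. We then control the effect of removing one root. Finally we express $\Delta_i$ through that product.

Regard the levels and the roots as charges at points $p$, with weights $\nu_p=\nu_a$ and $\nu_p=2$ respectively. Then $Y(z)=\theta z-\gamma+\sum_p\nu_p/(p-z)$, with divided differences

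$$Y[x,y]=\theta+\sum_p\frac{\nu_p}{(p-x)(p-y)}.\tag{2.8}$$

By monotonicity, $Y$ has one zero $z_l$ in each $I_l$ with $l\ge1$. It also has zeros $m_0<v_1<m_1<\dots<v_M<m_M$ in $I_0$. Counting degrees shows that there are no others. Thus

$$Y(z)=\beta\,\frac{\prod_{l=1}^d(z-z_l)}{\Pi(z)}\,S(z),\qquad S(z)=\frac{\prod_{j=0}^M(z-m_j)}{\prod_{j=1}^M(z-v_j)},\tag{2.9}$$

where $\beta=1$ for (2.1) and $\beta=-\gamma$ for (2.2). Note that the BAE say exactly that $Y(z)-2/(v_j-z)$ vanishes at $z=v_j$.

#### 2.2.1 The square root at finite size

**Lemma 3.** *Let $z\le0$, $A=v_1-z$, $B=v_M-z$, $n=n(z)$ and $\delta=\sqrt{2/n}$. Then*

$$e^{-5\delta/2}\le\frac{-S(z)}{\sqrt{AB}}\le e^{2\delta}.$$

*Proof.* Let $s$ run over all zeros of $Y$, and put $\omega_s=1/Y'(s)>0$. Then $-1/Y(x)$ is a real constant plus $\sum_s\omega_s/(s-x)$. Define

$$\Phi(x)=\frac{2Y'(x)}{Y(x)^2}=2\sum_s\frac{\omega_s}{(s-x)^2}.$$

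The BAE give $\Phi(v_j)=1$ and $\Phi'(v_j)=0$. So $\Phi$ is strictly convex on $(m_{j-1},m_j)$, with minimum $1$ at $v_j$. On $(m_M,\infty)$ it decreases from $\infty$ to $0$, and equals $1$ at a single point $m_*$.

*Bound on a vertical line.* For $x=v_1+iy$ with real $y\ne0$,

$$|\Phi(x)|\le2\sum_s\frac{\omega_s}{|s-x|^2}=\frac{2\,\mathrm{Im}\,Y(x)}{y\,|Y(x)|^2}\le\frac2{y\,\mathrm{Im}\,Y(x)}.$$

Keep only the roots and the level at the origin in $\mathrm{Im}\,Y$. Using $v_1\le A$ and $(y^2+A^2)/(y^2+t^2)\ge A^2/(A+t)^2$ with $t=v_j-v_1$, we find $y\,\mathrm{Im}\,Y\ge2+ny^2/(y^2+A^2)$. Therefore

$$1-|\Phi(v_1+iy)|\ge\frac{ny^2}{(n+2)y^2+2A^2}.\tag{2.10}$$

*Factorization.* Fix $0<\kappa<1$. By (2.10) and the argument principle, $1-\kappa\Phi$ has as many zeros as poles in $\mathrm{Re}\,x>v_1$, namely $2M$. Convexity locates all of them. There is one in $(v_1,m_1)$, one on each side of each of $v_2,\dots,v_M$, and one beyond $m_M$.

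Write $1-\kappa\Phi=R_+R_-$, where $R_+$ contains exactly these zeros and poles and $R_\pm(\infty)=1$. As $\kappa\uparrow1$,

$$R_+(z)\longrightarrow R(z)=\frac{(z-v_1)(z-m_*)\prod_{j\ge2}(z-v_j)^2}{\prod_{j\ge1}(z-m_j)^2}.$$

To bound the factors we use the Wiener–Hopf argument of Spitzer [15]. The numbers $\pi_s=2\omega_s/(s-v_1)^2$ sum to $\Phi(v_1)=1$. Let $X$ equal $\Gamma/(s-v_1)$ with probability $\pi_s$, where $\Gamma$ has density $te^{-t}$ on $t>0$. For imaginary $\zeta$,

$$\Phi(v_1+\zeta)=\sum_s\pi_s\Big(1-\frac{\zeta}{s-v_1}\Big)^{-2}=\mathbb E\,e^{\zeta X}.$$

Let $X_r$ be a sum of $r$ independent copies of $X$. On the same line,

$$\ln(1-\kappa\Phi)=-G_+-G_-,\qquad G_\pm(\zeta)=\sum_{r\ge1}\frac{\kappa^r}r\,\mathbb E\big[e^{\zeta X_r};\ \pm X_r>0\big].$$

The function $\ln R_++G_+$ is bounded and analytic to the left of the line, and $-\ln R_--G_-$ is bounded and analytic to the right. They are continuous up to the line and agree on it. By Liouville's theorem they are constant, and letting $\zeta\to-\infty$ shows that the constant is zero. Thus $R_\pm=e^{-G_\pm}$, and in particular

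$$0<R_+(v_1-A)\le1,\qquad0<R_-(v_1+A)\le1.$$

Poisson's formula in the two half-planes, with (2.10), now gives

$$\ln R_+(v_1-A)+\ln R_-(v_1+A)\ge\frac A\pi\int_{-\infty}^\infty\ln\frac{ny^2}{(n+2)y^2+2A^2}\,\frac{dy}{y^2+A^2}=-2\ln\big(\delta+\sqrt{1+\delta^2}\big).$$

Here we used that the Poisson integral of $\ln(y^2+t^2)$ is $2\ln(A+t)$ for $t\ge0$. The right side is at least $-2\delta$. Hence $e^{-2\delta}\le R(z)\le1$.

By the definitions of $R$ and $S$,

$$\frac{-S(z)}{\sqrt{AB}}=\frac{m_0-z}{A}\,\sqrt{\frac{m_*-z}{B}}\;R(z)^{-1/2}.\tag{2.11}$$

It remains to estimate the first two factors.

*Upper edge.* Put $\tau=m_M-v_M$. The function $Y(x)-2/(v_M-x)$ vanishes at $v_M$ and equals $2/\tau$ at $m_M$. All terms of its divided difference are positive, so

$$\frac2{\tau^2}\ge\frac{\nu_*+2(M-1)}{B(B+\tau)}\ge\frac n{B(B+\tau)}.$$

With $1+\tau/B=e^t$, this reads $2\sinh(t/2)\le\delta$, so $t\le\delta$. Every zero $s$ is at least as far from $v_M+2\tau$ as from $v_M$. Hence $\Phi(v_M+2\tau)\le1$ and $m_*\le v_M+2\tau$. The second factor in (2.11) therefore lies in $[1,e^\delta]$.

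*Lower edge.* Put $\tau'=v_1-m_0$. The same argument gives

$$\frac2{\tau'^2}\ge\frac{\nu_*}{m_0v_1}+\sum_{j\ge2}\frac2{(v_j-m_0)(v_j-v_1)}\ge\frac n{A^2},$$

so $\tau'\le\delta A$. The first term alone gives $(v_1-m_0)^2\le4m_0v_1$, so $m_0\ge v_1/6$. The first factor in (2.11) is thus between $\max(1-\delta,1/6)$ and $1$. Treating $\delta\le3/4$ and $\delta\ge3/4$ separately, this maximum is at least $e^{-5\delta/2}$. ∎

#### 2.2.2 Removing one root

**Lemma 4.** *We have $z_l<w_l$ for all $l\ge1$, and for every level $p_a$,*

$$\sum_{l=1}^d\int_{z_l}^{w_l}\frac{dx}{|x-p_a|}\le2\varepsilon.$$

*Proof.* Give the charge at $v_1$ the weight $2t$, with $0\le t\le1$, and call the resulting function $Y_t$. Its zero $z_l(t)\in I_l$ moves from $w_l$ to $z_l$ with velocity

$$\dot z_l=-\frac{2\omega_l}{v_1-z_l(t)},\qquad\omega_l=\frac1{Y_t'(z_l(t))}.$$

By (2.8), the vectors

$$\xi_l=\sqrt{\omega_l}\,\Big(\sqrt\theta,\ \Big(\frac{\sqrt{\nu_p}}{p-z_l(t)}\Big)_p\Big)$$

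are orthonormal. Bessel's inequality for the coordinate vector at $p_a$ gives

$$\sum_l\frac{\omega_l}{(z_l(t)-p_a)^2}\le\frac1{\nu_a}\le2.$$

Now let $\chi$ have component $\sqrt{\nu_*}$ at the origin, component $\sqrt2\,(v_1-w_1)/(v_j-w_1)$ at each $v_j$ with $j\ge2$, and no others. Then $\|\chi\|^2=n(w_1)$. Since $z_l(t)\le w_1$,

$$\langle\xi_l,\chi\rangle\ge\frac{\sqrt{\omega_l}\;n(w_1)}{v_1-z_l(t)}.$$

Bessel's inequality gives $\sum_l\omega_l/(v_1-z_l(t))^2\le1/n(w_1)$. By Cauchy–Schwarz, $\sum_l|\dot z_l|/|z_l(t)-p_a|\le2\varepsilon$. Integration over $t$ finishes the proof. ∎

It follows that the distance to any level varies by at most a factor $e^{2\varepsilon}$ on $[z_i,w_i]$. The same holds for the distance to any root, by comparison with the level at the origin.

#### 2.2.3 Proof of the theorem

Let $P$ be the polynomial of the $i$-th elementary excitation. By the interlacing (2.5),

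$$f=\frac PQ=1+\sum_j\frac{r_j}{z-v_j},\qquad r_j>0,\qquad\sum_jr_j=\Delta_i .$$

For $z<0$ we have $f'<0$. Put $\phi_j=1/(v_j-z)$, and let $\langle\cdot\rangle$ be the average with weights proportional to $r_j\phi_j^2$. The function $\eta=f''/f'$ satisfies

$$\eta=2\langle\phi\rangle,\qquad\eta'=6\langle\phi^2\rangle-4\langle\phi\rangle^2 .$$

Since $\langle\phi\rangle^2\le\langle\phi^2\rangle\le\phi_1\langle\phi\rangle$, we get

$$0<\eta\le2\phi_1,\qquad0\le\eta'\le\tfrac94\phi_1^2.\tag{2.12}$$

Set $\tilde Y=Y-\eta$, so that $Y_0\le\tilde Y<Y$ on the negative axis. Then $\tilde Y$ has a zero $\rho_l$ in each $I_l$ with $l\ge1$, and all its zeros there lie in $(z_l,w_l]$. Equation (2.4) becomes

$$(C_P-C_Q)f=-\tilde Yf'.\tag{2.13}$$

For $l\ne i$, $f$ does not vanish on $I_l$, so $\rho_l$ is a zero of $C_P-C_Q$. These $d-1$ zeros and the behaviour at infinity determine that function:

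$$C_P-C_Q=\beta\Delta_i\,\frac{\prod_{l\ne i}(z-\rho_l)}{\Pi(z)}.$$

At the zero $u$ of $f$, (2.13) gives $\tilde Y(u)=0$, so $u\in(z_i,w_i]$. Differentiating (2.13) gives $(C_P-C_Q)(u)=-\tilde Y'(u)$. Comparison with (2.9) yields the exact formula

$$\Delta_i=-S(u)\cdot\frac{\tilde Y'(u)}{Y'(u)}\cdot\frac{Y'(u)}{Y[z_i,u]}\cdot\prod_{l\ne i}\frac{u-z_l}{u-\rho_l}.\tag{2.14}$$

We bound the four factors in turn, using $n(u)\ge n(w_1)=2/\varepsilon^2$.

1. On $[z_i,w_i]$, distances to the roots vary by at most a factor $e^{2\varepsilon}$. So Lemma 3 places $-S(u)/\sqrt{(v_1-w_i)(v_M-w_i)}$ in $[e^{-5\varepsilon/2},e^{4\varepsilon}]$.

2. We have $Y'(u)\ge(n(u)+2)\phi_1^2$. By (2.12), the second factor lies between $(1-\varepsilon^2/8)/(1+\varepsilon^2)$ and $1$. For $\varepsilon\le2$ the lower bound is at least $e^{-3\varepsilon/2}$.

3. Comparing terms in (2.8) places the third factor in $[e^{-2\varepsilon},e^{2\varepsilon}]$.

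4. Points of $I_l$ with $l>i$ are farther from $u$ than from the left endpoint of $I_i$. By Lemma 4, the product over $l>i$ lies in $[1,e^{2\varepsilon}]$. Using the right endpoint, the product over $l<i$ lies in $[e^{-2\varepsilon},1]$.

Multiplying these bounds gives (2.7). ∎

### 2.3 BAE and QPT

Define the ratio

$$\varrho=\frac{v_1-w_1}{v_M-w_1}\in(0,1].$$

**Corollary.** *There is an absolute constant $C$ such that*

$$C^{-1}\sqrt\varrho\le\frac{\Delta_1}{v_M-w_1}\le C\sqrt\varrho,\qquad\Big|\frac{\Delta_1}{v_M-w_1}-\sqrt\varrho\Big|\le CM^{-1/4}.\tag{2.15}$$

*Proof.* The first statement is (2.7) with $\varepsilon\le2$. Also $n(w_1)\ge\frac12+2(M-1)\varrho^2\ge M\varrho^2/2$. Hence $\varepsilon\le2\min\{1,(\varrho\sqrt M)^{-1}\}\le2\varrho^{-1/2}M^{-1/4}$, and (2.7) gives the second statement. ∎

Recall that $w_1<0<v_1$. Along any sequence of models, the gap therefore closes on the scale $v_M-w_1$ **if and only if $v_1$ and $w_1$ pinch the origin from both sides** on that scale. The number of levels may grow along the sequence. Where $\varrho$ stays bounded below, (2.7) has relative error $O(M^{-1/2})$.

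The ratio in (2.7) cannot tend to one uniformly as $M\to\infty$. Take (2.2) with $\gamma=-1$, two levels of weight $1/2$, and let the levels merge. The spectrum tends to $\{r^2-M^2:\ 0\le r\le M\}$, so $\Delta_1\to1$, while $w_1\to0$. The roots tend to the zeros of the Laguerre polynomial $L_M$. For these, $v_1v_M\to j_0^2$ as $M\to\infty$, where $j_0$ is the first zero of the Bessel function $J_0$ [16]. The ratio then tends to $1/j_0\ne1$.

## 3. Attractive two-site Bose–Hubbard model

At zero bias, the case studied in [1], the Hamiltonian is

$$H=\frac k8(N_1-N_2)^2-\frac{\mathcal E}2(a_1^\dagger a_2+a_2^\dagger a_1),\qquad k<0,\quad\mathcal E>0.$$

We set $\mathcal E=1$ and $\lambda=kN/2$, and work in the symmetric sector with $N=2M$. This sector contains the ground state.

### 3.1 Bethe ansatz solution

Introduce $b_+=(a_1+a_2)/\sqrt2$ and $b_-=i(a_1-a_2)/\sqrt2$. Then $K^+=(b_+^{\dagger2}+b_-^{\dagger2})/2=a_1^\dagger a_2^\dagger$. With $n_+=b_+^\dagger b_+/2$,

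$$H=\frac{kN^2}8+\frac N2-2n_+-\frac k2K^+K^-.$$

This is (2.2) with levels $0$ and $2$, both of weight $1/2$, and $\gamma=2M/|\lambda|$. Here $I_0=(0,2)$ and $I_1=(-\infty,0)$. Up to an affine change of variable, these are the BAE used in [2]. The roots $\upsilon$ of [1] come in pairs $\upsilon^{\pm1}$, with $v=1-(\upsilon+\upsilon^{-1})/2$.

The theorem thus bounds the gap of the symmetric sector for every even $N$ and every $k<0$.

### 3.2 BAE and QPT

We now let $M\to\infty$ at fixed $\lambda$, using Lemma 3 in place of a continuum approximation. For $z<0$ we have $Y(z)\le-\gamma+(2M+1)/|z|$, so $z_1$ and $w_1$ stay bounded. Pass to a subsequence on which $(w_1,v_1,v_M)\to(w,a,b)$.

Then $z_1\to w$ as well. Indeed $|w_1|\le|z_1|\le e^{2\varepsilon}|w_1|$, and $\varepsilon\to0$ unless $w=0$. For fixed $z<0$ we have $n(z)\to\infty$, so Lemma 3 gives $S(z)^2\to(z-a)(z-b)$.

Insert (2.9) into the identity

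$$Y^2-2Y'=U^2-2U'+4C_Q,\tag{3.1}$$

where now $C_Q=(\gamma Mz+\text{const})/(z(z-2))$. After division by $\gamma^2$, the derivative terms vanish in the limit. For some constant $c_0$ we obtain

$$(z-w)^2(z-a)(z-b)=z(z-2)\big(z^2+(2|\lambda|-2)z+c_0\big).$$

Since $w\le0\le a\le b\le2$, this forces $b=2$, $wa=0$ and $2w+a=2-2|\lambda|$. The limit is therefore unique, and (2.15) gives the gap:

| | $w$ | $a$ | $b$ | $\lim\Delta_1$ |
|---|---|---|---|---|
| $\lvert\lambda\rvert\le1$ | $0$ | $2-2\lvert\lambda\rvert$ | $2$ | $2\sqrt{1-\lvert\lambda\rvert}$ |
| $\lvert\lambda\rvert\ge1$ | $1-\lvert\lambda\rvert$ | $0$ | $2$ | $\sqrt{\lambda^2-1}$ |

The edges agree with the continuum values of [2]. Pinching occurs exactly at $\lambda=-1$, the critical coupling of [1].

## 4. Hetero-atomic molecular Bose–Einstein condensate

The second Hamiltonian of [1] is

$$H=\mu_cN_c+\Omega\,(\hat a^\dagger\hat b^\dagger c+c^\dagger\hat a\hat b).$$

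It conserves $J=N_a-N_b$ and $N=2M+|J|$. We set $\Omega=1$ and $\alpha=-\mu_c/\sqrt{2N}$.

### 4.1 Bethe ansatz solution

After $c\to-c$, this is (2.1) with a single level at the origin, $\nu=|J|+1$ and $\gamma=\alpha\sqrt{2N}$. The theorem applies to the gap for all $N$, $J$ and $\alpha$ with $M\geq1$.

### 4.2 BAE and QPT

Fix $J$ and $\alpha$. For $z<0$ we have $Y(z)\le z+|\gamma|+(\nu+2M)/|z|$, so $z_1=O(\sqrt M)$.

Next evaluate $Y=(z-z_1)S/z$ at a point $z\le2z_1$ of order $\sqrt M$. There $|S|\le2|Y|=O(\sqrt M)$, and Lemma 3 gives $v_M=O(\sqrt M)$.

Let $(w,a,b)$ be a subsequential limit of $(w_1,v_1,v_M)/\sqrt M$. The argument of Section 3.2, with $z=x\sqrt M$ and $C_Q=-M+\text{const}/z$, turns (3.1) into

$$(x-w)^2(x-a)(x-b)=x^2\big((x-2\alpha)^2-4\big)+c_0x .$$

Comparing coefficients gives

$$w^2ab=0,\qquad2w+a+b=4\alpha,\qquad w^2+2w(a+b)+ab=4\alpha^2-4 .$$

These equations have exactly one solution with $w\le0\le a\le b$. With $\sigma=\sqrt{\alpha^2+3}$, it is:

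| | $w$ | $a$ | $b$ | $\lim\Delta_1/\sqrt M$ |
|---|---|---|---|---|
| $\alpha\ge1$ | $0$ | $2\alpha-2$ | $2\alpha+2$ | $2\sqrt{\alpha^2-1}$ |
| $\alpha\le1$ | $\frac23(2\alpha-\sigma)$ | $0$ | $\frac43(\alpha+\sigma)$ | $2\sqrt{\sigma(\sigma-2\alpha)/3}$ |

The last column follows from (2.15). Pinching occurs exactly at $\alpha=1$.

The roots reach the origin throughout the mixed phase $\alpha<1$, as observed in [1]. The gap nevertheless stays open there, because $w$ stays away from the origin. This is why the criterion needs both $v_1$ and $w_1$.

## 5. Summary

We have turned the observed link between ground-state Bethe roots and the energy gap into the two-sided inequality (2.7). It holds at every size and coupling, for any number of levels, and for every elementary excitation. It becomes an asymptotic equality when many roots lie near the edge. It also shows that the gap closes, on the scale of the roots, precisely when $v_1$ and $w_1$ pinch the same level.

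The constant $8$ is not optimized. The theorem concerns excitations at fixed $M$ and fixed weights. For the two-site model it therefore describes the gap of the symmetric sector, not the tunnelling splitting between the two parity sectors. We have not derived analogous bounds for the entanglement or the fidelity.
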